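\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hf}{\widehat f}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
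\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{nosep,label=(\alph*)}

\title{Learning bounded linear operators:\\ The minimax excess risk of regression beyond the Hilbert--Schmidt class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We ask how many observations are needed to predict a Hilbert-valued response as well as the best operator in the unit ball of the operator norm or of a $p$-Schatten norm, when no model is assumed. For every bound on the effective dimension of the covariate, we give a formula for the minimax excess risk which is sharp up to the squared logarithm of its value and a term of order $1/n$. For polynomial spectral decay, and under source conditions weaker than the Hilbert--Schmidt property, we obtain the optimal rate up to constants away from one critical curve. Beyond that curve the classical exponent of kernel regression gives way to a new one. For bounded data and $2\le p<\infty$, the optimal rate is $n^{-2/\max\{p+2,\,2p-1\}}$, which answers a question of Raman, Subedi and Tewari. The upper bounds are attained by an explicit nonlinear estimator and need only second moments of the covariate.

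\smallskip\noindent\textbf{Keywords.} operator learning $\bullet$ minimax rates $\bullet$ misspecification $\bullet$ Schatten classes $\bullet$ effective dimension $\bullet$ improper learning

\smallskip\noindent\textbf{2020 Mathematics Subject Classification.} 62J05 $\bullet$ 62C20 $\bullet$ 62G08 $\bullet$ 47B10

\section{Introduction}

Suppose that a response $Y$ in a Hilbert space $\cY$ is to be predicted from a covariate $X$ in a Hilbert space $\cX$, and write $R(f):=\E\norm{Y-f(X)}^2$ for the risk of a map $f\colon\cX\to\cY$. Given $n$ independent copies of $(X,Y)$, we study the \emph{learning problem}
\begin{equation}\label{LP}\tag{LP}
\text{find $\hf$ for which }\quad \E R(\hf)-\inf_{\norm{\theta}_p\le1}R(\theta)\quad\text{ is as small as possible.}
\end{equation}
Here $\theta$ ranges over linear operators, $\norm{\cdot}_p$ is the $p$-Schatten norm, and $p=\infty$ gives the unit ball of all bounded operators. Nothing is assumed about the form of $\E[Y|X]$.

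\citet{MMS} treat the minimisation of $R$ over linear operators as an inverse problem. They show that it can be regularised like a problem with scalar response, and they derive rates when a Hilbert--Schmidt minimiser exists. In their Section~6 they leave open the statistical theory of operators which are merely bounded, and they discuss the difficulty that a minimiser need not exist without a linear model. The first point matters because even the identity is not Hilbert--Schmidt. Problem \eqref{LP} covers such operators, and it is meaningful whether or not a minimiser exists.

The optimal rate in \eqref{LP} has been unknown even for $\norm X,\norm Y\le1$. In that case empirical risk minimisation achieves $n^{-\min\{1/p,1/2\}}$ \citep{TdHD}. \citet[Section~4.1]{RST} prove a lower bound of order $\max\{n^{-1/(p-1)},n^{-2/p}\}$ and ask for the true rate for every $p\in[1,\infty)$.

\paragraph{Main results.}
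Let $d(\lambda)$ be an upper bound on the effective dimension of $X$ at scale $\lambda$, and let $2\le p\le\infty$. Theorem~\ref{thm:main} shows that the minimax value of \eqref{LP} is
\begin{equation}\label{eq:Psi}
\Psi_n:=\sup\Bigl\{\frac{d(\lambda)}n\Bigl(\frac\kappa\lambda\Bigr)^2\ \Big|\ 0<\kappa\le\lambda,\ \ d(\lambda)\le n,\ \ \frac{d(\lambda)}n\Bigl(\frac\kappa\lambda\Bigr)^4\le\kappa\,d(\kappa)^{1-2/p}\Bigr\},
\end{equation}
up to a factor $\log^2(e+1/\Psi_n)$ and a term of order $1/n$. The constants are absolute. The choice $\kappa=\lambda$ gives the usual balance of bias and variance. The pairs $\kappa<\lambda$ describe a second obstruction: irrelevant directions of variance $\lambda$ can mask relevant directions of variance $\kappa$.

For $d(\lambda)\approx\lambda^{-a}$ we also allow source conditions $\theta=\tilde\theta C^\nu$ with $\norm{\tilde\theta}_p\le1$, where $C$ is the covariance operator of $X$. Put $r:=1+2\nu-a(1-2/p)$. The range $0<r<1$ lies beyond the Hilbert--Schmidt class, and there Theorem~\ref{thm:poly} gives the minimax rate
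\[
n^{-\frac r{r+a}}\quad\text{if }r>\frac{2a}{2+a},\qquad\qquad n^{-\frac{2r}{a(4-r)}}\quad\text{if }r<\frac{2a}{2+a}.
\]
For $\norm X,\norm Y\le1$ and no further assumption, the minimax rate is
\[
n^{-1/2}\ \ (1\le p\le2),\qquad n^{-2/(p+2)}\ \ (2\le p\le3),\qquad n^{-2/(2p-1)}\ \ (3\le p<\infty),
\]
with no logarithmic factors (Corollary~\ref{cor:schatten}). For $p>2$, neither of the previously known bounds is therefore sharp. Moreover, no estimator with values in the Schatten ball attains this rate. In short,
\begin{quote}\emph{beyond the Hilbert--Schmidt class the dimension of the response affects the rate, and competing with a class of operators can be polynomially harder than estimating one of its members.}\end{quote}

\paragraph{Scope of this paper.}
We consider the expected prediction risk under i.i.d.\ sampling, with $\E[\norm Y^2|X]$ bounded. The covariance operator is unknown, and the lower bounds are worst cases over all covariances compatible with $d$. The estimator is tuned using $d$, $p$ and $\nu$. A squared logarithm separates our bounds for general $d$ and on the curve $r=2a/(2+a)$, except in the setting of Corollary~\ref{cor:schatten}.

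\begin{remark}[Related work]
Rates of the form $n^{-r/(r+a)}$ are classical when smoothness is imposed on the regression function itself \citep{CDV}. They have been extended to infinite-dimensional responses by \citet{Li} and \citet{Meunier}. \citet{SY} study source conditions with bounded $\tilde\theta$ for the unconstrained minimiser of $R$. That competing with a large class can be harder than estimation was shown for scalar responses by \citet{Rakhlin}. Section~\ref{sec:related} compares these results with ours.
\end{remark}

\begin{remark}[Origin of the tools]
Our pilot estimator is built on the forecaster of \citet{Vovk} and \citet{AW}. Refitting its residuals is one step of $L^2$-boosting \citep{BY}. The exchangeability arguments for leverages and resolvents follow \citet{FW} and \citet{MR}. Our moment assumption is the one used by \citet{MVZ}, and the comparison of spherical and Gaussian marginals goes back to \citet{DF}. To our knowledge, the masking construction of Section~\ref{sec:mask} and the multiscale estimator of Section~\ref{sec:est} are new.
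\end{remark}

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:upper} constructs the estimator, proves an oracle inequality and derives the main theorems. Sections~\ref{sec:related} and~\ref{sec:closing} discuss applications and interpretation. The auxiliary lemmas are proved in the appendix.

\section{Notation and setup of the problem}\label{sec:setup}

\paragraph{Random variables and estimators.}
The spaces $\cX$ and $\cY$ are real, separable and infinite-dimensional. We always assume
\begin{equation}\label{eq:moments}
\E\norm X^2<\infty,\qquad \E[\norm Y^2|X]\le1\quad\text{a.s.}
\end{equation}
An \emph{estimator} $\hf$ is any $\cY$-valued measurable function of the sample and of $x\in\cX$. The pair $(X,Y)$ is independent of the sample. The risk $R(\hf)$ integrates over $(X,Y)$ only, whereas $\E$ and $\prob$ refer to all sources of randomness unless stated otherwise.

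\paragraph{Spaces of operators.}
We write $L(\cX,\cY)$ for the bounded operators, $y\otimes x$ for the operator $v\mapsto\ip xv y$, and $\preceq$ for the order on self-adjoint operators. For $1\le p\le\infty$ we put
\[
\tau:=\max\{1-2/p,\,0\}.
\]

\paragraph{Covariance operators.}
Let $C:=\E[X\otimes X]$, with eigenvalues $\mu_i\ge0$ in an orthonormal eigenbasis. Let $\Pi[s,t)$ be the spectral projection of $C$ for the interval $[s,t)$. The \emph{effective dimension} and its logarithmic variant are
\[
\cN(\lambda):=\sum_i\frac{\mu_i}{\mu_i+\lambda}\ \le\ \cD(\lambda):=\sum_i\log\Bigl(1+\frac{\mu_i}\lambda\Bigr)=\int_\lambda^\infty\cN(s)\,\frac{ds}s .
\]
If $\varphi\ge0$ is concave with $\varphi(0)=0$ and $X_1,\dots,X_s$ are copies of $X$, then
\begin{equation}\label{eq:jensen}
\E\tr\varphi\Bigl(\sum_{l\le s}X_l\otimes X_l\Bigr)\le\sum_i\varphi(s\mu_i).
\end{equation}
To see this, compute the trace in the eigenbasis of $C$ and apply Jensen's inequality twice, first to the spectral measure and then to $\E$.

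\begin{definition}[Spectral profiles]
A \emph{profile} is a decreasing bijection $d$ of $(0,\infty)$ such that $\lambda d(\lambda)$ is non-decreasing and at most $1$. The class $\cP(d)$ consists of all laws of $(X,Y)$ which satisfy \eqref{eq:moments} and $\cN\le d$.
\end{definition}

The effective dimension of any positive operator of infinite rank and trace at most one is a profile. So is $d_a(\lambda):=\min\{\lambda^{-a},\lambda^{-1}\}$ for $0<a\le1$. The condition $\cN\le d_1$ says only that $\E\norm X^2\le1$. Every profile satisfies
\begin{equation}\label{eq:block}
d(\kappa)\min\{1,\kappa/s\}\le d(s)\qquad\text{for all }\kappa,s>0 .
\end{equation}

\paragraph{Minimax excess risk.}
For $\nu\ge0$ let $\Theta_{p,\nu}:=\{\tilde\theta C^\nu\mid\norm{\tilde\theta}_p\le1\}$, where $C^0:=\Id$. We define
\[
\cE_n(d,p,\nu):=\inf_{\hf}\ \sup_{\cP(d)}\ \sup_{\theta\in\Theta_{p,\nu}}\bigl(\E R(\hf)-R(\theta)\bigr)\in[0,1],
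\]
with the infimum over estimators based on $n$ observations. We write $\cE^{\mathrm b}_n\le\cE_n$ for the same quantity when the laws must also satisfy $\norm X,\norm Y\le1$ a.s. The symbols $\lesssim$ and $\asymp$ hide positive constants, whose dependence is given in each statement.

\section{Lower bounds: Identifying the hardest distributions}\label{sec:lower}

\subsection{Masking one spectral scale by another}\label{sec:mask}

Fix integers $l,m$ with $1\le l\le\min\{m,n\}$ and numbers $\kappa,\lambda>0$. Put $k:=2l+4$ and $q:=l/(2n)$. We regard $\R^{m+k}$ and $\R^m$ as subspaces of $\cX$ and $\cY$. Let $\delta$, $\xi$, $\zeta$ be independent, with $\delta$ Bernoulli of mean $q$, with $\xi$ uniform on $\{\pm1\}^m$, and with $\zeta$ uniform on the sphere of radius $\sqrt k$ in $\R^k$. For an orthogonal matrix $O$ of size $m+k$, let $P_O$ be the law of
\begin{equation}\label{eq:model}
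X=\delta q^{-1/2}\,O(\sqrt\kappa\,\xi,\sqrt\lambda\,\zeta),\qquad Y=\delta\,\xi/\sqrt m .
\end{equation}
Then $C$ has $m$ eigenvalues $\kappa$ and $k$ eigenvalues $\lambda$, and $R(0)=q$. The response is a linear function of the covariate. Nevertheless, no estimator does much better than zero when $\kappa\ll\lambda$.

\begin{lemma}[Masking]\label{lem:mask}
For every estimator $\hf$ there is an $O$ such that, under $P_O$,
\[
\E R(\hf)\ge q-q(\kappa/\lambda)^2-2/n .
\]
\end{lemma}

\begin{proof}
Draw $O$ from the Haar measure. Index the test pair by $0$ and write $X_i=Ox_i$ for $0\le i\le n$. Let $\mathcal G$ be the $\sigma$-algebra generated by $\delta_0$ and by $\delta_i,\xi_i,\zeta_i,\ip{x_i}{x_0}$ for $1\le i\le n$. It determines $Y_1,\dots,Y_n$. It also determines the Gram matrix of $x_0,\dots,x_n$, since $\norm{x_0}$ depends only on $\delta_0$.

Two tuples with the same Gram matrix differ by an orthogonal map. By invariance of the Haar measure, the law of $(X_0,\dots,X_n)$ given all the $\delta_i,\xi_i,\zeta_i$ therefore depends only on the Gram matrix. Hence $(X_0,\dots,X_n)$ and $Y_0$ are conditionally independent given $\mathcal G$, and
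\begin{equation}\label{eq:bayes}
\E\norm{Y_0-\hf(X_0)}^2\ge q-\E\norm{\E[Y_0|\mathcal G]}^2 .
\end{equation}

Condition on the $\delta_i$, and let $j:=\sum_{i\ge1}\delta_i$. If $\delta_0=0$ or $j=0$, then $\E[Y_0|\mathcal G]=0$. Suppose that $\delta_0=1$ and $1\le j\le l$. Let $\Xi$ and $Z$ be the matrices whose rows are the $\xi_i$ and the $\zeta_i$ with $i\ge1$ and $\delta_i=1$. Given these matrices, the inner products $\ip{x_i}{x_0}$ carry the same information as $\kappa\Xi\xi_0+\lambda Z\zeta_0$, and hence as
\[
U:=\Gamma\xi_0+w,\qquad \Gamma:=\frac\kappa\lambda(ZZ^\top)^{-1/2}\Xi,\qquad w:=(ZZ^\top)^{-1/2}Z\zeta_0 .
\]
The matrix $(ZZ^\top)^{-1/2}Z$ has orthonormal rows. So $w$ is independent of $(\xi_0,\Xi,Z)$ and is distributed like the first $j$ coordinates of $\zeta$. Let $\gamma$ be the standard Gaussian measure on $\R^j$. As $w$ is centred, Lemma~\ref{lem:sphere}(a) gives, for each fixed $v$,
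\[
\KL(v+w\,\|\,\gamma)=\KL(w\,\|\,\gamma)+\tfrac12\norm v^2\le\tfrac12(1+\norm v^2).
\]
We apply Lemma~\ref{lem:cube} conditionally on $(\Xi,Z)$, and then use $\E[\Xi\Xi^\top]=m\Id$ and Lemma~\ref{lem:sphere}(b):
\[
\E\norm{\E[\xi_0|U,\Xi,Z]}^2\le1+\E\norm\Gamma_2^2=1+m(\kappa/\lambda)^2\,\E\tr(ZZ^\top)^{-1}\le1+m(\kappa/\lambda)^2 .
\]
Finally, $j$ has mean $l/2$ and variance at most $l/2$, so that $\prob[j>l]\le2/l$. On that event we use $\norm{Y_0}\le1$. Altogether,
\[
\E\norm{\E[Y_0|\mathcal G]}^2\le q\bigl((\kappa/\lambda)^2+1/m+2/l\bigr)\le q(\kappa/\lambda)^2+2/n .
\]
By \eqref{eq:bayes}, the claim holds on average over $O$, and hence for some $O$.
\end{proof}

An operator of small norm can still improve on zero to first order, by pointing in the right direction. Comparing the two gains yields the following bound.

\begin{proposition}[Two-scale lower bound]\label{prop:two}
Let $d$ be a profile, $2\le p\le\infty$ and $0\le\nu\le\frac12$. Suppose that $0<\kappa\le\lambda$, that $d(\lambda)\le n$, and that
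\begin{equation}\label{eq:admissible}
\frac{d(\lambda)}n\Bigl(\frac\kappa\lambda\Bigr)^4\le\kappa^{1+2\nu}d(\kappa)^\tau .
\end{equation}
Then, with an absolute constant $c>0$,
\[
\cE_n(d,p,\nu)\ge c\,\frac{d(\lambda)}n\Bigl(\frac\kappa\lambda\Bigr)^2-\frac2n .
\]
If $d(\lambda)=n$, then the same bound holds for $\cE_n^{\mathrm b}$.
\end{proposition}

\begin{proof}
Write $A:=(d(\lambda)/n)(\kappa/\lambda)^2$. We shall take $c\le1/6$, so we may assume that $d(\lambda)\ge12$. For $\varepsilon\in(0,1]$, use the model \eqref{eq:model} with
\[
l:=\lfloor d(\lambda)/12\rfloor,\qquad m:=\lfloor d(\kappa)/2\rfloor,
\]
and with the eigenvalues $\lambda':=\lambda/48$ and $\kappa':=\varepsilon\kappa/48$. Then $k\le d(\lambda)/2$ and $d(\kappa)/4\le m\le d(\kappa)/2$, so $P_O\in\cP(d)$ by \eqref{eq:block}. Also $d(\lambda)/(48n)\le q\le d(\lambda)/n$. Therefore
\[
\norm X^2\le(k\lambda'+m\kappa')/q\le1/(48q)\le n/d(\lambda),
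\]
which is at most one if $d(\lambda)=n$.

Under $P_O$ we have $Y=\theta_OX$. Here $\theta_O$ is $(q/(m\kappa'))^{1/2}$ times a partial isometry of rank $m$, and $C=\kappa'\Id$ on its initial space. Hence $s\theta_O\in\Theta_{p,\nu}$ for
\[
s:=\min\bigl\{1,(\kappa'^{\,1+2\nu}m^\tau/q)^{1/2}\bigr\},
\]
and $R(s\theta_O)=q(1-s)^2\le q-qs$. By \eqref{eq:admissible} and $\nu\le\frac12$,
\[
qs=\min\bigl\{q,(q\kappa'^{\,1+2\nu}m^\tau)^{1/2}\bigr\}\ge c_0\varepsilon A,\qquad c_0:=(4\cdot48^3)^{-1/2}.
\]
On the other hand, $q(\kappa'/\lambda')^2\le\varepsilon^2A$. Lemma~\ref{lem:mask} thus provides an $O$ with
\[
\E R(\hf)-R(s\theta_O)\ge(c_0\varepsilon-\varepsilon^2)A-2/n .
\]
Take $\varepsilon=c_0/2$.
\end{proof}

\subsection{Linear models and proper estimators}

The remaining lower bounds use a standard hypercube of atomic distributions, as in \citet{Rakhlin} and \citet{RST}.

\begin{proposition}[Atomic lower bounds]\label{prop:atoms}
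Let $d=d_a$ and $r:=1+2\nu-a\tau>0$. The following hold with constants depending on $a$ and $r$.
\begin{enumerate}
\item We have $\cE_n^{\mathrm b}(d_a,p,\nu)\gtrsim n^{-r/(r+a)}$, even if the supremum is restricted to $\E[Y|X]=\theta X$.
\item If $\nu=0$, $p\ge2$, and $\hf$ is required to be an operator with $\norm\hf_p\le1$, then the corresponding minimax value is $\gtrsim n^{-r/(2a)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an integer $m\ge1$, put $\kappa:=m^{-1/a}$ and $s:=\kappa^{r/2}$. Let $e_1,\dots,e_m\in\cX$ be orthonormal. Let $u_1,\dots,u_m\in\cY$ be unit vectors, orthogonal if $p\ge2$ and all equal if $p<2$. Set $X:=\sqrt{\kappa m}\,e_I$ with $I$ uniform on $\{1,\dots,m\}$. Then $\norm X\le1$, and $\cN\le d_a$ by \eqref{eq:block}. Draw $\sigma$ uniformly from $\{\pm1\}^m$ and put
\[
\theta_\sigma:=s(\kappa m)^{-1/2}\sum_j\sigma_j\,u_j\otimes e_j .
\]
Since $\norm{\kappa^{-\nu}\theta_\sigma}_p=s\kappa^{-1/2-\nu}m^{-\tau/2}=1$, we have $\theta_\sigma\in\Theta_{p,\nu}$.

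(a) Let $Y=\pm u_I$, where the sign has conditional mean $s\sigma_I$. Then $\E[Y|X]=\theta_\sigma X$. The law of one observation has divergence at most $s^2$ from the law with a fair sign. By Lemma~\ref{lem:cube}, the posterior mean $\bar\sigma$ of $\sigma$ satisfies $\E\norm{\bar\sigma}^2\le2ns^2$. The average excess risk is therefore
\[
\E\norm{\hf(X)-\theta_\sigma X}^2\ge\frac{s^2}m\,\E\norm{\sigma-\bar\sigma}^2\ge s^2\Bigl(1-\frac{2ns^2}m\Bigr).
\]
For $m=\lceil(4n)^{a/(r+a)}\rceil$, this is at least $s^2/2\gtrsim n^{-r/(r+a)}$.

(b) Let $Y=\sigma_Iu_I$ and $m=16n$. Then $R(\theta_\sigma)=(1-s)^2\le1-s$, whereas
\[
R(\hf)\ge1-\frac{2\sqrt{\kappa m}}m\sum_j\sigma_j\ip{u_j}{\hf e_j}.
\]
Indices absent from the sample contribute zero in expectation. The sequence $(\ip{u_j}{\hf e_j})_j$ has $\ell^p$ norm at most $\norm\hf_p\le1$, so the other indices contribute at most $n^{1-1/p}$ to the sum. As $s=\sqrt{\kappa m}\,m^{-1/p}$, we obtain $\E R(\hf)\ge1-2s(n/m)^{1-1/p}\ge1-s/2$. The average excess risk is at least $s/2\gtrsim n^{-r/(2a)}$.
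\end{proof}

\section{Regularisation of regression with bounded operators}\label{sec:upper}

\subsection{Source conditions}

We measure the size of $\theta\in L(\cX,\cY)$ at scale $\lambda$ by
\begin{equation}\label{eq:K}
K_\theta(\lambda):=\tr\bigl(\theta\min\{C,\lambda\}\theta^*\bigr)=\lambda\norm{\theta\Pi[\lambda,\infty)}_2^2+\E\norm{\theta\Pi[0,\lambda)X}^2 .
\end{equation}
This is finite for every bounded $\theta$, and $K_\theta(\lambda)/\lambda$ is non-increasing.

\begin{lemma}[Size of the source sets]\label{lem:source}
Let $\theta\in\Theta_{p,\nu}$ and $\cN\le d$.
\begin{enumerate}
\item If $\nu=0$, then $K_\theta(\lambda)\le2\lambda\,d(\lambda)^\tau$.
\item If $d=d_a$ and $r:=1+2\nu-a\tau<1$, then $K_\theta(\lambda)\lesssim\lambda^r$, with a constant depending on $a,p,\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\tau=0$ occurs only in (a), and then $K_\theta(\lambda)\le\lambda\norm\theta_2^2\le\lambda$. For $\tau>0$, H\"older's inequality for Schatten norms gives
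\[
K_\theta(\lambda)^{1/\tau}\le\sum_i\bigl(\mu_i^{2\nu}\min\{\mu_i,\lambda\}\bigr)^{1/\tau}.
\]
Since $1/\tau\ge1$ and $\sum_i\min\{\mu_i/\lambda,1\}\le2\cN(\lambda)$, part (a) follows. In (b), the same estimate bounds the contribution of the eigenvalues below $\lambda$ by $2\lambda^{r/\tau}$. At most $2(2^j\lambda)^{-a}$ eigenvalues lie in $[2^j\lambda,2^{j+1}\lambda)$, and they contribute $\lesssim2^{j(2\nu/\tau-a)}\lambda^{r/\tau}$. These terms are summable over $j\ge0$, because $r<1$ means $2\nu<a\tau$.
\end{proof}

\subsection{The estimator}\label{sec:est}

The estimator uses three independent blocks of $n$ observations each, indexed by $I_1=\{1,\dots,n\}$, $I_2$ and $I_3$. Its parameters are scales $\lambda_0>\dots>\lambda_J>0$ and weights $c_0,\dots,c_J>0$ with $\sum_jc_j\le1$. We put $\lambda_{J+1}:=\lambda_J$.

\paragraph{Pilot.}
Let $\pi$ be the metric projection onto the closed unit ball of $\cY$. For $i=1,\dots,n$, define recursively
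\[
v_i(x):=\Bigl(\sum_{l<i}\widetilde Y_l\otimes X_l\Bigr)\Bigl(n\lambda_0\Id+\sum_{l<i}X_l\otimes X_l+x\otimes x\Bigr)^{-1}x,
\]
\[
h_i:=\pi\circ v_i,\qquad\widetilde Y_i:=2Y_i-h_i(X_i).
\]
The pilot is $h:=\frac1n\sum_ih_i$. Its residual $Z:=Y-h(X)$ satisfies $\E[\norm Z^2|X]\le4$ for every value of the first block. The reflected responses $\widetilde Y_i$ will provide a margin of strong convexity.

\paragraph{Multiscale features.}
For $0\le j\le J$, put
\[
A_j:=n\lambda_j\Id+\sum_{i\in I_1}X_i\otimes X_i,\qquad G_j:=\{x\mid\ip x{A_j^{-1}x}\le1\}.
\]
Set $A_{J+1}:=A_J$ and $G_{J+1}:=\emptyset$. The sets $G_j$ decrease in $j$. The set $F_j:=G_j\setminus G_{j+1}$ consists of the points whose leverage is at most one down to scale $\lambda_j$ and no further. Define
\[
\Phi(x):=\Bigl(\sqrt{c_j}\,\one_{F_j}(x)A_j^{-1/2}x,\ \sqrt{c_j}\,\one_{G_{j+1}}(x)A_{j+1}^{-1/2}x\Bigr)_{j=0}^J\in\cX^{2J+2}.
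\]
Since $F_j$ and $G_{j+1}$ are disjoint, $\norm{\Phi(x)}^2\le\sum_jc_j\le1$.

\paragraph{Correction.}
The final estimator is
\begin{equation}\label{EST}\tag{EST}
\hf(x):=h(x)+\tfrac14\,SB^{-1}\Phi(x),
\end{equation}
where
\[
B:=\Id+\sum_{i\in I_2}\Phi(X_i)\otimes\Phi(X_i),\qquad S:=\sum_{i\in I_3}\bigl(Y_i-h(X_i)\bigr)\otimes\Phi(X_i).
\]
By the Woodbury identity, $\hf(x)$ is a linear combination of the observed responses whose coefficients can be computed from finite Gram matrices.

\subsection{Convergence analysis}

\paragraph{Error decomposition.}
We first show that the pilot competes with $\theta$ up to one term. That term is the correlation of its residual with the low-variance part of $\theta X$.

\begin{lemma}[Pilot]\label{lem:pilot}
Let $\theta\in L(\cX,\cY)$ and $u:=\theta\Pi[0,\lambda_0)X$. Then
\[
\E R(h)-R(\theta)\le K_\theta(\lambda_0)+\frac{5\cD(\lambda_0)}n+2\,\E\ip Zu .
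\]
If $\theta$ minimises $R$ over $L(\cX,\cY)$, then the bound also holds without the last term.
\end{lemma}

\begin{proof}
Let $g:=\theta\Pi[\lambda_0,\infty)$, which has finite rank. We abbreviate $h_i=h_i(X_i)$ and $v_i=v_i(X_i)$, and condition on $X_i$ and the earlier observations. The conditional mean of $Y_i$ lies in the unit ball. By the variational inequality for $\pi$, the conditional mean of $\ip{Y_i-h_i}{h_i-v_i}$ is non-negative. Since $\widetilde Y_i-v_i=2(Y_i-h_i)+(h_i-v_i)$, it follows that $\E\norm{\widetilde Y_i-v_i}^2\ge4\,\E\norm{Y_i-h_i}^2$. Expanding $\widetilde Y_i-gX_i=2(Y_i-h_i)-(gX_i-h_i)$, we obtain
\[
\E\norm{\widetilde Y_i-v_i}^2-\E\norm{\widetilde Y_i-gX_i}^2\ge\E\bigl[4\ip{Y_i-h_i}{gX_i-h_i}-\norm{gX_i-h_i}^2\bigr].
\]
On the right we may replace $(X_i,Y_i)$ by $(X,Y)$, and the integrand is convex in $h_i$. On the left we sum over $i$ and use Lemma~\ref{lem:vaw}, the bound $9$ on the conditional mean of $\norm{\widetilde Y_i}^2$, and \eqref{eq:jensen}. After dividing by $2n$, and writing $h=h(X)$,
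\begin{equation}\label{eq:margin}
\E\bigl[2\ip Z{gX-h}-\tfrac12\norm{gX-h}^2\bigr]\le\frac{\lambda_0}2\norm g_2^2+\frac{9\cD(\lambda_0)}{2n}.
\end{equation}
Now $\theta X=gX+u$, and so $\norm{\theta X-h}^2\ge\frac12\norm{gX-h}^2-\norm u^2$. Therefore
\begin{align*}
\E R(h)-R(\theta)&=\E\bigl[2\ip Z{\theta X-h}-\norm{\theta X-h}^2\bigr]\\
&\le\E\bigl[2\ip Z{gX-h}-\tfrac12\norm{gX-h}^2\bigr]+\E\norm u^2+2\,\E\ip Zu .
\end{align*}
The first claim follows from \eqref{eq:margin} and \eqref{eq:K}. For the second, $\E R(h)-R(g)$ is at most the left-hand side of \eqref{eq:margin}, and $R(g)-R(\theta)=\E\norm u^2$ when $\theta$ is a minimiser.
\end{proof}

\paragraph{Bounding the variance term.}
The correction removes the correlation of the residual with any linear function of the features. Its variance is quadratic in the weights $c_j$, while its gain is linear in them. This is what allows us to use directions which are far too numerous to be estimated accurately.

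\begin{lemma}[Correction]\label{lem:corr}
Let $W\colon\cX^{2J+2}\to\cY$ be a Hilbert--Schmidt operator which depends only on the first block, with $\E\norm W_2^2<\infty$. Then
\begin{multline*}
\E R(\hf)\le\E R(h)-2\,\E\ip Z{W\Phi(X)}+\frac4n\E\norm W_2^2+4\,\E\norm{W\Phi(X)}^2\\+\frac{16}n\Bigl(\sum_{j=0}^Jc_j\sqrt{\cN(\lambda_{j+1})}\Bigr)^2 .
\end{multline*}
\end{lemma}

\begin{proof}
We first work conditionally on the first block. Write $\Phi=\Phi(X)$ and
\[
T:=\E[Z\otimes\Phi],\qquad\Sigma:=\E[\Phi\otimes\Phi],\qquad M:=B^{-1}\Sigma B^{-1},\qquad\Delta:=\E\norm{TB^{-1/2}}_2^2 .
\]
The operator $S$ is independent of $B$ and is a sum of $n$ independent copies of $Z\otimes\Phi$. Hence $\E\ip Z{SB^{-1}\Phi}=n\Delta$, and
\[
\E\norm{SB^{-1}\Phi}^2\le n^2\,\E\tr(TMT^*)+n\,\E\bigl[\norm Z^2\ip\Phi{M\Phi}\bigr].
\]
Since $B\succeq\Id$, the last term is at most $4n\,\E\norm{B^{-1/2}\Sigma B^{-1/2}}_2^2\le4n\norm\Sigma_2^2$.

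Let $B_+:=B+\Phi\otimes\Phi$. Then $B^{-1}\Phi=(1+\ip\Phi{B^{-1}\Phi})B_+^{-1}\Phi$, and the scalar factor is at most $2$. The $n+1$ rank-one summands of $B_+$ are exchangeable, so
\[
\E M\preceq4\,\E\bigl[B_+^{-1}(\Phi\otimes\Phi)B_+^{-1}\bigr]=\frac4{n+1}\E\bigl[B_+^{-1}(B_+-\Id)B_+^{-1}\bigr]\preceq\frac4n\E B^{-1}.
\]
Thus $\E\norm{SB^{-1}\Phi}^2\le4n\Delta+4n\norm\Sigma_2^2$. Expanding the square in $R(\hf)$ gives
\[
\E R(\hf)-R(h)\le-\frac n4\Delta+\frac n4\norm\Sigma_2^2 .
\]
By Young's inequality and $\E B=\Id+n\Sigma$,
\[
2\,\E\ip Z{W\Phi}=2\tr(TW^*)\le\frac n4\Delta+\frac4n\E\norm{WB^{1/2}}_2^2=\frac n4\Delta+\frac4n\norm W_2^2+4\,\E\norm{W\Phi}^2 .
\]
We add the last two displays and average over the first block. With an independent copy $X'$ of $X$, we have $\E\norm\Sigma_2^2=\E\ip{\Phi(X)}{\Phi(X')}^2$. Minkowski's inequality and Lemma~\ref{lem:lev}(b) bound its square root by
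\[
\sum_jc_j\,\frac4n\Bigl(\sqrt{\cN(\lambda_j)}+\sqrt{\cN(\lambda_{j+1})}\Bigr)\le\frac8n\sum_jc_j\sqrt{\cN(\lambda_{j+1})}.\qedhere
\]
\end{proof}

\paragraph{Bounding the approximation error.}
It remains to approximate $u$ by $W\Phi(X)$. On $F_j$ we reproduce $u$ down to an auxiliary scale $\rho_j\lambda_j$, which appears only in the analysis.

\begin{theorem}[Oracle inequality]\label{thm:oracle}
Assume only \eqref{eq:moments}, and let $q_j:=\prob[X\in F_j]$. For every $\theta\in L(\cX,\cY)$ and all $\rho_0,\dots,\rho_J\in(0,1]$, the estimator \eqref{EST} satisfies
\begin{align*}
\E R(\hf)-R(\theta)\le{}&3K_\theta(\lambda_0)+\frac{9\cD(\lambda_0)}n+\frac{16}n\Bigl(\sum_{j=0}^Jc_j\sqrt{\cN(\lambda_{j+1})}\Bigr)^2\\
&+\sum_{j=0}^J\Bigl(\frac{24K_\theta(\rho_j\lambda_j)}{\rho_jc_j}+4\sqrt{q_jK_\theta(\rho_j\lambda_j)}\Bigr).
\end{align*}
For $j<J$ we have $q_j\le2\cN(\lambda_{j+1})/n$, and $q_j=0$ if $\norm X^2\le n\lambda_J$ a.s.
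\end{theorem}

\begin{proof}
For $j<J$, the set $F_j$ is disjoint from $G_{j+1}$. The claims on $q_j$ therefore follow from Lemma~\ref{lem:lev}(a) and from $A_{j+1}\succeq n\lambda_J\Id$.

Define the finite-rank operators $U_j:=\theta\Pi[\rho_j\lambda_j,\lambda_j)$ and $U_j':=\theta\Pi[\lambda_{j+1},\lambda_j)$. Let $W$ have the blocks $c_j^{-1/2}U_jA_j^{1/2}$ and $c_j^{-1/2}U_j'A_{j+1}^{1/2}$, so that
\[
W\Phi(x)=\sum_j\bigl(\one_{F_j}(x)U_jx+\one_{G_{j+1}}(x)U_j'x\bigr).
\]
This equals $\theta\Pi[\rho_j\lambda_j,\lambda_0)x$ for $x\in F_j$, and it vanishes for $x\notin G_0$. By the Cauchy--Schwarz inequality, \eqref{eq:K} and Lemma~\ref{lem:lev}(a),
\begin{equation}\label{eq:rem}
2\,\E\ip Z{u-W\Phi(X)}\le4\,\E\norm{u-W\Phi(X)}\le4\sqrt{\frac{2\cN(\lambda_0)}nK_\theta(\lambda_0)}+4\sum_j\sqrt{q_jK_\theta(\rho_j\lambda_j)} .
\end{equation}
The first term on the right is at most $2K_\theta(\lambda_0)+4\cD(\lambda_0)/n$.

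Put $b_j:=K_\theta(\rho_j\lambda_j)/\rho_j\ge K_\theta(\lambda_j)$. By \eqref{eq:K}, each of the four numbers
\[
\E\norm{U_jX}^2,\qquad\lambda_j\norm{U_j}_2^2,\qquad\E\norm{U_j'X}^2,\qquad\lambda_{j+1}\norm{U_j'}_2^2
\]
is at most $b_j$. Since $\E A_j=n(C+\lambda_j\Id)$, this gives $\frac1n\E\norm W_2^2\le4\sum_jb_j/c_j$. The Cauchy--Schwarz inequality with weights $c_j$ gives
\[
\E\norm{W\Phi(X)}^2\le\sum_jc_j^{-1}\bigl(\E\norm{U_jX}^2+\E\norm{U_j'X}^2\bigr)\le2\sum_jb_j/c_j .
\]
Add Lemmas~\ref{lem:pilot} and~\ref{lem:corr}, and insert these two bounds and \eqref{eq:rem}.
\end{proof}

\subsection{Optimal rates}

We choose scales at which the profile doubles. Given $t\in(0,1]$ and $\beta>0$, let $J:=\lceil\log_2(1/t)\rceil$ and
\begin{equation}\label{eq:tuning}
z_j:=\min\{2^jt,1\}^{1/2},\qquad d(\lambda_j)=nz_j^2,\qquad\rho_j:=(t/z_j^2)^\beta,\qquad c_j:=\frac{\rho_j}{\sum_l\rho_l}.
\end{equation}

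\begin{corollary}[Dyadic tuning]\label{cor:tuning}
Suppose that $\cN\le d$ and that $K_\theta(\rho_j\lambda_j)\le\Lambda z_j^2\rho_j^4$ for $0\le j\le J$. Then, with a constant depending only on $\beta$ and $\Lambda$,
\[
\E R(\hf)-R(\theta)\lesssim\frac{\cD(\lambda_0)}n+\Bigl(\sum_{j=0}^Jz_j\rho_j\Bigr)^2 .
\]
\end{corollary}

\begin{proof}
We have $\rho_0=1$ and $1\le\sum_l\rho_l\lesssim1$, so $c_j\asymp\rho_j$. Also $\cN(\lambda_{j+1})\le2nz_j^2$ and $q_j\le4z_j^2$; for $j=J$ the latter holds because $z_J=1$. In Theorem~\ref{thm:oracle}, the first term is thus $\lesssim(z_0\rho_0)^2$ and the third is $\lesssim(\sum_jz_j\rho_j)^2$. The $j$th summand of the last term is $\lesssim(z_j\rho_j)^2$.
\end{proof}

\begin{theorem}[Minimax excess risk for arbitrary spectra]\label{thm:main}
Let $d$ be any profile, $2\le p\le\infty$ and $n\ge1$. Put $t_n:=\Psi_n+1/n$, with $\Psi_n$ as in \eqref{eq:Psi}. Then, with absolute constants,
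\[
t_n\ \lesssim\ \cE_n(d,p,0)+\frac1n\ \lesssim\ t_n\log^2(e+1/t_n).
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:two} with $\nu=0$.

For the upper bound, note that $nt_n$ is non-decreasing in $n$, so $t_{\lfloor n/3\rfloor}\le5t_n$ for $n\ge3$. It therefore suffices to bound $\cE_{3n}$ in terms of $t:=t_n$. We may assume that $t<1$. Use \eqref{eq:tuning} with $\beta=\frac12$, and let $\norm\theta_p\le1$. For $s\ge\lambda_0$ we have $\cN(s)\le\min\{nt,1/s\}$. Hence
\begin{equation}\label{eq:D}
\cD(\lambda)\le\int_{t/n}^\infty\min\{nt,1/s\}\,\frac{ds}s=nt\bigl(1+2\log(1/t)\bigr)\qquad\text{for }\lambda\ge\max\{\lambda_0,t/n\}.
\end{equation}

\noindent\textbf{Case I: $\lambda_0\ge t/n$.}
For the pair $(\kappa,\lambda)=(\rho_j\lambda_j,\lambda_j)$, the objective in \eqref{eq:Psi} equals $z_j^2\rho_j^2=t>\Psi_n$. This pair satisfies the first two constraints in \eqref{eq:Psi}, so it must violate the third. By Lemma~\ref{lem:source}(a), $K_\theta(\rho_j\lambda_j)\le2z_j^2\rho_j^4$. Corollary~\ref{cor:tuning} and \eqref{eq:D} bound the excess risk by a multiple of $t(1+\log(1/t))+(J+1)^2t$.

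\smallskip\noindent\textbf{Case II: $\lambda_0<t/n$.}
Use the pilot alone, with $t/n$ in place of $\lambda_0$. Since $d(t/n)\le nt$ and $nt\ge1$, Lemma~\ref{lem:source}(a) gives $K_\theta(t/n)\le2t^2$. The last term in Lemma~\ref{lem:pilot} is at most $4K_\theta(t/n)^{1/2}\le6t$, and \eqref{eq:D} completes the proof.
\end{proof}

\begin{theorem}[Minimax rates for polynomial decay]\label{thm:poly}
Let $0<a\le1$, $1\le p\le\infty$, $\nu\ge0$ and $r:=1+2\nu-a\tau$. Suppose that $0<r<1$, or that $r=1$ and $\nu=0$. Put
\[
\varepsilon_n:=\max\Bigl\{n^{-\frac r{r+a}},\ n^{-\frac{2r}{a(4-r)}}\Bigr\}.
\]
The following hold with constants depending only on $a,p,\nu$.
\begin{enumerate}
\item If $r\ne2a/(2+a)$, then $\cE_n^{\mathrm b}(d_a,p,\nu)\asymp\cE_n(d_a,p,\nu)\asymp\varepsilon_n$.
\item If $r=2a/(2+a)$, then $\varepsilon_n\lesssim\cE_n^{\mathrm b}(d_a,p,\nu)\le\cE_n(d_a,p,\nu)\lesssim\varepsilon_n\log^2(en)$.
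\item If the supremum is restricted to those $\theta\in\Theta_{p,\nu}$ which minimise $R$ over all of $L(\cX,\cY)$, then both minimax values are of order $n^{-r/(r+a)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Lower bounds.} Proposition~\ref{prop:atoms}(a) gives the rate $n^{-r/(r+a)}$ in all three parts. The second term of $\varepsilon_n$ is larger only if $r<2a/(2+a)$, and then $p>2$ and $\nu<\frac12$. In that case take $\lambda=n^{-1/a}$ and $\kappa=\lambda^{4/(4-r)}$. Then $d_a(\lambda)=n$, and \eqref{eq:admissible} holds with equality. Proposition~\ref{prop:two} gives $\cE_n^{\mathrm b}\ge c\varepsilon_n-2/n$. This suffices for large $n$, since $n\varepsilon_n\to\infty$. The finitely many remaining $n$ are covered by Proposition~\ref{prop:atoms}(a).

\emph{Upper bounds.} We may again use $3n$ observations. In \eqref{eq:tuning}, take
\[
t:=n^{-r/(r+a)},\qquad\beta:=\frac{r+a}{a(4-r)}.
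\]
Then $\lambda_0^r=t$ and $\cD(\lambda_0)\le\lambda_0^{-a}/a=nt/a$. Lemma~\ref{lem:source} gives $K_\theta(\lambda)\lesssim\lambda^r$. Part (c) now follows from the second claim of Lemma~\ref{lem:pilot}.

Next, $\lambda_j^r=t(t/z_j^2)^{r/a}=z_j^2\rho_j^{4-r}$, so that $(\rho_j\lambda_j)^r=z_j^2\rho_j^4$. Corollary~\ref{cor:tuning} bounds the excess risk by a multiple of
\[
t+\Bigl(t^\beta\sum_{j=0}^Jz_j^{1-2\beta}\Bigr)^2 .
\]
We have $\beta=\frac12$ exactly when $r=2a/(2+a)$, and then the square equals $(J+1)^2t$. Otherwise the sum is comparable to the larger of its first and last terms. The square is then $\lesssim\max\{t,t^{2\beta}\}=\varepsilon_n$.
\end{proof}

\begin{corollary}[Distribution-free learning of Schatten classes]\label{cor:schatten}
Let $1\le p<\infty$. With the supremum over all laws such that $\norm X,\norm Y\le1$ a.s., and with constants depending only on $p$,
\[
\inf_{\hf}\sup\Bigl(\E R(\hf)-\inf_{\norm\theta_p\le1}R(\theta)\Bigr)\asymp
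\begin{cases}n^{-1/2},&1\le p\le2,\\ n^{-2/(p+2)},&2\le p\le3,\\ n^{-2/(2p-1)},&3\le p<\infty.\end{cases}
\]
For $p\ge2$, every estimator with values in $\{\norm\theta_p\le1\}$ has worst-case excess risk $\gtrsim n^{-1/p}$.
\end{corollary}

\begin{proof}
The left-hand side is $\cE_n^{\mathrm b}(d_1,p,0)$, and $r=\min\{1,2/p\}$. Everything follows from Theorem~\ref{thm:poly} and Proposition~\ref{prop:atoms}(b), except for the upper bound at the critical value $p=3$.

For $p=3$, keep the scales from the preceding proof. Thus $t=n^{-2/5}$, $\lambda_J=1/n$, and $\lambda_j=2^{-j}t^{3/2}$ for $j<J$. Since $\norm X^2\le n\lambda_J$, we have $q_j=0$ for $j<J$. We apply Theorem~\ref{thm:oracle} with
\[
\rho_j=1,\quad c_j=\tfrac14\,2^{-3j/5}\quad(j<J),\qquad\qquad\rho_J=\sqrt t,\quad c_J=\tfrac14\sqrt t .
\]
These weights sum to at most one. Recall that $K_\theta(\lambda)\le2\lambda^{2/3}$. For $j<J$ we obtain $c_jz_j\le2^{-j/10}\sqrt t$ and $K_\theta(\lambda_j)/c_j\lesssim2^{-j/15}t$. For $j=J$ we obtain $c_Jz_J\le\sqrt t$ and $K_\theta(\rho_J\lambda_J)\le2t^2$. Finally, $\cD(\lambda_0)\le nt$. Each of the four terms in Theorem~\ref{thm:oracle} is therefore $\lesssim t$.
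\end{proof}

\begin{remark}[Normalisation]
Theorem~\ref{thm:oracle} holds for all bounded $\theta$, and $K_\theta$ is quadratic in $\theta$. The upper bounds therefore hold for balls of any fixed radius, with constants depending on the radius. After rescaling $X$ and $Y$, they also cover other finite bounds on $\E\norm X^2$ and $\E[\norm Y^2|X]$.
\end{remark}

\section{Related work, applications and examples}\label{sec:related}

\subsection{Agnostic learning of Schatten classes}

Up to rescaling the response, Corollary~\ref{cor:schatten} concerns exactly the batch problem posed by \citet{RST}. The squared loss at which the previous bounds and the true rate lie can be compared for $p=5$: the known upper and lower bounds were $n^{-1/5}$ and $n^{-1/4}$, and the answer is $n^{-2/9}$. The last claim of the corollary shows that the rate $n^{-1/p}$ of \citet{TdHD} cannot be improved for their estimator. The faster rate requires predictors outside the ball.

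\citet{RST} also show that the optimal average regret in the adversarial online problem is of order $n^{-1/p}$ for $p\ge2$. For $2<p<\infty$, the i.i.d.\ problem is thus polynomially easier than the online one.

The exponents $2/(p+2)$, $1/(p-1)$ and $1/p$ appear earlier in \citet{Rakhlin}, for scalar classes with metric entropy of order $\varepsilon^{-p}$. There they describe estimation in a correct model and lower and upper bounds without a model, respectively. Our arguments use the Hilbert space structure in place of entropy.

\subsection{Functional data analysis}

Let $\cX$ and $\cY$ be spaces of square-integrable functions, and suppose that $\mu_j\lesssim j^{-1/a}$ with $a<1$. Multiplication operators and shifts are natural regressors here, and they are not compact. For the operator norm ball we have $r=1-a$, and Theorem~\ref{thm:poly} gives the rate
\[
n^{-(1-a)}\quad\text{if }a<a_\star,\qquad n^{-\frac{2(1-a)}{a(3+a)}}\quad\text{if }a>a_\star,\qquad a_\star:=\frac{\sqrt{17}-3}2\approx0.56 .
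\]
\citet{MMS} single out the source condition $\theta=\tilde\theta C^\nu$ with bounded $\tilde\theta$. It corresponds to $p=\infty$, and Theorem~\ref{thm:poly} covers it for all $\nu<a/2$. For $\nu>a/2$ such operators are Hilbert--Schmidt.

Under this source condition for the minimiser of $R$, together with $\tr C^a<\infty$ and a kurtosis bound, \citet{SY} obtain the rate $n^{-r/(r+1)}$ for stochastic gradient descent. They also prove minimax lower bounds in that setting. Operators outside the Hilbert--Schmidt class are further treated by \citet{dHKNS}, who assume a known eigenbasis, and by \citet{CSA}, who measure the error in operator norms between Sobolev spaces. All these works impose their conditions on the operator to be estimated. They are therefore counterparts of Theorem~\ref{thm:poly}(c), in which the second exponent does not occur.

\subsection{Vector-valued kernel regression}

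Let $X$ and $Y$ be the images of two random variables under the feature maps of kernels bounded by one. Then $\E[Y|X]$ is a conditional mean embedding, and \eqref{EST} needs only kernel evaluations. Suppose that $\cN\le d_a$ with $a<1$. If $\E[Y|X]=\theta X$ for a bounded $\theta$, then Theorem~\ref{thm:poly}(c) gives the mean squared error $O(n^{-(1-a)})$. This is in line with the interpolation space rates of \citet{Li} and \citet{Meunier}.

In those papers, misspecification means that the regression function lies outside the reproducing kernel Hilbert space but still has a prescribed smoothness. Theorems~\ref{thm:main} and~\ref{thm:poly}(a) need no such condition: the estimator competes with the best linear contraction between the feature spaces, whatever the conditional law. Our lower bounds range over all feature distributions, so a particular kernel may allow faster rates.

\section{General interpretation and implications}\label{sec:closing}

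\paragraph{The dimension of the response.}
If $\cY$ has finite dimension, then all Schatten norms are equivalent. The proofs for $p\le2$ apply to any non-trivial $\cY$, so the operator norm ball then has the rate $n^{-1/(1+a)}$. The Hilbert--Schmidt ball has this rate in every dimension, which agrees with the equivalence found by \citet{MMS}. For $p>2$ and infinite-dimensional $\cY$, an operator can send $m$ input directions to $m$ orthogonal output directions. This lowers the effective smoothness from $1$ to $1-a(1-2/p)$.

\paragraph{Existence of a solution and misspecification.}
A minimiser of $R$ leaves a residual which is orthogonal to every linear function of $X$. Discarding its low-variance part then costs only the squared norm of that part. For a general $\theta$ the cost is of first order. When $r>2a/(2+a)$, the correction in \eqref{EST} recovers this loss in full, so assuming the existence of a minimiser does not improve the rate. When $r<2a/(2+a)$, Lemma~\ref{lem:mask} shows that no method can recover it. The distributions in that lemma are noiseless and linear; their only misspecification is that the true operator lies outside the ball.

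\paragraph{Open questions.}
We have not determined the optimal power of the logarithm in Theorems~\ref{thm:main} and~\ref{thm:poly}(b). Bounds with exponential confidence and extensions to dependent observations also remain to be studied.

\appendix
\section{Technical results}

The following facts are known or standard. We include proofs in the form in which they are used.

\subsection{Sequential regression and leverages}

\begin{lemma}[Cf.\ \citealp{Vovk,AW}]\label{lem:vaw}
Let $\alpha>0$, $x_i\in\cX$ and $y_i\in\cY$ for $1\le i\le n$. Put
\[
V_i:=\alpha\Id+\sum_{l\le i}x_l\otimes x_l,\quad T_i:=\sum_{l\le i}y_l\otimes x_l,\quad v_i:=T_{i-1}V_i^{-1}x_i,\quad\ell_i:=\ip{x_i}{V_i^{-1}x_i}.
\]
Then $\sum_i\ell_i\le\tr\log(V_n/\alpha)$, and every Hilbert--Schmidt operator $g$ satisfies
\[
\sum_i\bigl(\norm{y_i-v_i}^2-\norm{y_i-gx_i}^2\bigr)\le\alpha\norm g_2^2+\sum_i\ell_i\norm{y_i}^2 .
\]
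\end{lemma}

\begin{proof}
On the span of the $x_i$ we have $\det V_{i-1}/\det V_i=1-\ell_i$. The first claim follows from $\ell_i\le-\log(1-\ell_i)$.

Let $\omega_i:=\tr(T_iV_i^{-1}T_i^*)$. The Sherman--Morrison formula gives $V_{i-1}^{-1}-V_i^{-1}\succeq(V_i^{-1}x_i)\otimes(V_i^{-1}x_i)$. Hence
\[
\omega_i-\omega_{i-1}\le-\norm{v_i}^2+2\ip{y_i}{v_i}+\ell_i\norm{y_i}^2=\norm{y_i}^2-\norm{y_i-v_i}^2+\ell_i\norm{y_i}^2 .
\]
Sum over $i$. Completing the square shows that $\sum_i\norm{y_i-gx_i}^2+\alpha\norm g_2^2\ge\sum_i\norm{y_i}^2-\omega_n$, and the second claim follows.
\end{proof}

\begin{lemma}[Leverages]\label{lem:lev}
Let $X,X'$ be independent copies of the covariate, independent of the sample. For $0\le j\le J$, with $A_j$ and $G_j$ as in Section~\ref{sec:est},
\begin{enumerate}
\item $\prob[X\notin G_j]\le2\cN(\lambda_j)/n$;
\item $\E\bigl[\ip X{A_j^{-1}X'}^2\one_{G_j}(X)\one_{G_j}(X')\bigr]\le16\,\cN(\lambda_j)/n^2$.
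\end{enumerate}
\end{lemma}

\begin{proof}
Extend $X_1,\dots,X_n$ to a list of $s$ points by appending $X$ in (a), and $X,X'$ in (b). Consider the $s\times s$ matrix
\[
H_{il}:=\Bigl\langle X_i,\Bigl(n\lambda_j\Id+\sum_{k\le s}X_k\otimes X_k\Bigr)^{-1}X_l\Bigr\rangle .
\]
It satisfies $0\preceq H\preceq\Id$, and \eqref{eq:jensen} gives $\E\tr H\le(s/n)\cN(\lambda_j)$.

(a) With $\ell:=\ip X{A_j^{-1}X}$ we have $H_{ss}=\ell/(1+\ell)$, which exceeds $\frac12$ if $X\notin G_j$. By exchangeability, $\E H_{ss}\le\cN(\lambda_j)/n$. Apply Markov's inequality.

(b) Let $\Gamma$ be the Gram matrix of $A_j^{-1/2}X$ and $A_j^{-1/2}X'$. The last $2\times2$ block of $H$ is $\Id-(\Id+\Gamma)^{-1}$, so that $\Gamma_{12}=H_{s-1,s}\det(\Id+\Gamma)$. The determinant is at most $4$ when $X,X'\in G_j$. By exchangeability and $\tr H^2\le\tr H$,
\[
\E H_{s-1,s}^2\le\frac{\E\tr H}{s(s-1)}\le\frac{\cN(\lambda_j)}{n^2}.\qedhere
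\]
\end{proof}

\subsection{Information inequalities}

We write $\KL$ for the Kullback--Leibler divergence and identify random variables with their laws in its arguments.

\begin{lemma}[Posterior means on the cube]\label{lem:cube}
Let $\xi$ be uniform on $\{\pm1\}^m$, and let $U$ have conditional law $Q_\xi$ given $\xi$. For every probability measure $Q$,
\[
\E\norm{\E[\xi|U]}^2\le2\,\E\KL(Q_\xi\,\|\,Q).
\]
\end{lemma}

\begin{proof}
By the variational formula for $\KL$, a law on the cube with mean $v$ has divergence at least $\norm v^2-\log\E e^{\ip v\xi}\ge\frac12\norm v^2$ from the uniform law. Apply this to the posterior and average. It follows that $\E\norm{\E[\xi|U]}^2$ is at most twice the mutual information of $\xi$ and $U$. The mutual information equals $\min_Q\E\KL(Q_\xi\,\|\,Q)$.
\end{proof}

\begin{lemma}[Spherical vectors; cf.\ \citealp{DF} for (a)]\label{lem:sphere}
Let $1\le j\le l$ and $k=2l+4$. Let $\zeta_1,\dots,\zeta_j$ be independent and uniform on the sphere of radius $\sqrt k$ in $\R^k$.
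\begin{enumerate}
\item The vector $w$ of the first $j$ coordinates of $\zeta_1$ satisfies $\KL(w\,\|\,\gamma)\le\frac12$, where $\gamma$ is the standard Gaussian measure on $\R^j$.
\item The matrix $Z$ with rows $\zeta_1,\dots,\zeta_j$ satisfies $\E\tr(ZZ^\top)^{-1}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f_s$ be the density of the $\chi^2$ distribution with $s$ degrees of freedom. The vector $\zeta_1$ is a standard Gaussian vector conditioned to have squared norm $k$. So $w$ has density $f_{k-j}(k-\norm w^2)/f_k(k)$ with respect to $\gamma$. Stirling's bounds give
\[
\max f_s=f_s(s-2)\le\bigl(4\pi(s-2)\bigr)^{-1/2}\quad(s>2),\qquad f_k(k)\ge e^{-1/(6k)}(4\pi k)^{-1/2}.
\]
Since $k-j-2\ge k/2$ and $k\ge6$, the density is at most $\sqrt2\,e^{1/36}<e^{1/2}$.

(b) The $i$th diagonal entry of $(ZZ^\top)^{-1}$ is the reciprocal of the squared distance from $\zeta_i$ to the span of the other rows. That squared distance is $k$ times a beta variable with parameters $\frac{k-j+1}2$ and $\frac{j-1}2$, and it equals $k$ if $j=1$. Hence
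\[
\E\tr(ZZ^\top)^{-1}=\frac{j(k-2)}{k(k-j-1)}\le1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Azoury and Warmuth(2001)]{AW}
K.~S. Azoury and M.~K. Warmuth. Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Mach. Learn.}, 43:211--246, 2001.

\bibitem[B\"uhlmann and Yu(2003)]{BY}
P.~B\"uhlmann and B.~Yu. Boosting with the $L_2$ loss: Regression and classification. \emph{J. Amer. Statist. Assoc.}, 98:324--339, 2003.

\bibitem[Caponnetto and De~Vito(2007)]{CDV}
A.~Caponnetto and E.~De~Vito. Optimal rates for the regularized least-squares algorithm. \emph{Found. Comput. Math.}, 7:331--368, 2007.

\bibitem[Chen and Sanz-Alonso(2026)]{CSA}
J.~Chen and D.~Sanz-Alonso. Optimal multiscale learning of linear operators, 2026. arXiv:2606.16913.

\bibitem[de~Hoop et~al.(2023)]{dHKNS}
M.~V. de~Hoop, N.~B. Kovachki, N.~H. Nelsen, and A.~M. Stuart. Convergence rates for learning linear operators from noisy data. \emph{SIAM/ASA J. Uncertain. Quantif.}, 11:480--513, 2023.

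\bibitem[Diaconis and Freedman(1987)]{DF}
P.~Diaconis and D.~Freedman. A dozen de Finetti-style results in search of a theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 23:397--423, 1987.

\bibitem[Forster and Warmuth(2002)]{FW}
J.~Forster and M.~K. Warmuth. Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.}, 64:76--102, 2002.

\bibitem[Li et~al.(2024)]{Li}
Z.~Li, D.~Meunier, M.~Mollenhauer, and A.~Gretton. Towards optimal Sobolev norm rates for the vector-valued regularized least-squares algorithm. \emph{J. Mach. Learn. Res.}, 25(181):1--51, 2024.

\bibitem[Meunier et~al.(2024)]{Meunier}
D.~Meunier, Z.~Shen, M.~Mollenhauer, A.~Gretton, and Z.~Li. Optimal rates for vector-valued spectral regularization learning algorithms, 2024. arXiv:2405.14778.

\bibitem[Mollenhauer et~al.(2022)]{MMS}
M.~Mollenhauer, N.~M\"ucke, and T.~J. Sullivan. Learning linear operators: Infinite-dimensional regression as a well-behaved non-compact inverse problem, 2022. arXiv:2211.08875.

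\bibitem[Mourtada and Rosasco(2022)]{MR}
J.~Mourtada and L.~Rosasco. An elementary analysis of ridge regression with random design, 2022. arXiv:2203.08564.

\bibitem[Mourtada et~al.(2021)]{MVZ}
J.~Mourtada, T.~Va\v{s}kevi\v{c}ius, and N.~Zhivotovskiy. Distribution-free robust linear regression. \emph{Math. Stat. Learn.}, 4:253--292, 2021.

\bibitem[Rakhlin et~al.(2017)]{Rakhlin}
A.~Rakhlin, K.~Sridharan, and A.~B. Tsybakov. Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli}, 23:789--824, 2017.

\bibitem[Raman et~al.(2024)]{RST}
V.~Raman, U.~Subedi, and A.~Tewari. Online infinite-dimensional regression: Learning linear operators. In \emph{Algorithmic Learning Theory}, PMLR 237:1113--1133, 2024. arXiv:2309.06548.

\bibitem[Shi and Yang(2024)]{SY}
L.~Shi and J.-Q. Yang. Stochastic gradient descent for operator learning in Hilbert spaces: Convergence rates and minimax lower bounds, 2024. arXiv:2402.04691.

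\bibitem[Tabaghi et~al.(2019)]{TdHD}
P.~Tabaghi, M.~de~Hoop, and I.~Dokmani\'c. Learning Schatten--von Neumann operators, 2019. arXiv:1901.10076.

\bibitem[Vovk(2001)]{Vovk}
V.~Vovk. Competitive on-line statistics. \emph{Int. Stat. Rev.}, 69:213--248, 2001.

\end{thebibliography}
\end{document}
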